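# A short proof of well-posedness for the infinite Cucker–Smale system with repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttà and Marchioro constructed the dynamics of infinitely many particles in a tube, with Cucker–Smale alignment and a possibly singular repulsion. We give a short, self-contained proof of their theorem. The energy weighted by the fixed function $1/(R^2+(z-\mu)^2)$, where $z$ is the axial coordinate, satisfies the closed inequality $\dot W\le K(W^{3/2}+W^2)$. This bounds the finite approximations uniformly in the very quantity that defines the phase space. One application of Grönwall's inequality then gives both convergence and uniqueness.

## 1. The theorem

Fix a unit vector $\mathbf n\in\mathbb R^3$, and write $z=x\cdot\mathbf n$ and $x^\perp=x-z\mathbf n$. The particles move in the tube $\Omega=\{|x^\perp|<L\}$ according to

$$
\dot x_i=v_i,\qquad \dot v_i=-\nabla\Theta(x_i)+\sum_{j\ne i}f_{ij},\qquad
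f_{ij}=\psi(|x_i-x_j|)(v_j-v_i)-\nabla U(x_i-x_j). \tag{1}
$$

The interactions are those of [BM]:

- $\Theta(x)=\theta(|x^\perp|)\,(L-|x^\perp|)^{-\gamma}$. Here $\gamma>0$, the function $\theta\ge0$ vanishes on $[0,h]$ for some $h\in(0,L)$, and $\theta(L)>0$.
- $U(x)=U_1(x)+a|x|^{-b}$ is even and nonnegative, with $a\ge0$ and $b>0$. If $a=0$, then $U(0)>0$.
- $\psi\ge0$, and both $U(x)$ and $\psi(|x|)$ vanish for $|x|\ge r$.
- $\theta$ and $U_1$ have locally bounded second derivatives, and $\psi$ is Lipschitz.

For a finite or countable configuration $X=(x_i,v_i)_i$, put

$$
\varepsilon_i=1+\frac{|v_i|^2}2+\Theta(x_i)+\frac12\sum_{j\ne i}U(x_i-x_j),\qquad \ell(z)=\log(e+|z|),
$$

$$
Q(X;\mu,R)=\sum_{i:\,|z_i-\mu|\le R}\varepsilon_i,\qquad
Q(X)=\sup_{\mu\in\mathbb R}\ \sup_{R>\ell(\mu)}\frac{Q(X;\mu,R)}{2R}.
$$

The phase space $\mathcal X$ consists of the configurations labelled by $\mathbb N$ with $Q(X)<\infty$. They are locally finite because $\varepsilon_i\ge1$. A *solution in $\mathcal X$* is a solution of (1) along which $Q$ is bounded on bounded time intervals.

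Given $X\in\mathcal X$, let $I_n=\{i:|z_i|\le n\}$. The *$n$-partial dynamics* $X^{(n)}(t)$ is the solution of the finite system (1) with labels in $I_n$ and initial data taken from $X$.

**Theorem.** *Let $X\in\mathcal X$. For every $i$, the trajectory $(x_i^{(n)},v_i^{(n)})$ converges as $n\to\infty$, uniformly on bounded subsets of $[0,\infty)$. The limit $X(t)$ is the unique global solution in $\mathcal X$ with $X(0)=X$. Moreover,*

$$
Q(X(t))\le F(Q(X),t),\qquad\text{where}\quad F(q,t)=16q+256\,q^2(1+Kt)^2 \tag{2}
$$

*and $K$ depends only on the interactions.*

Apart from (2), this is Theorem 2.1 of [BM]. We have made explicit two points that are implicit there. First, [BM] introduces $\psi$ as continuous and $\theta,U_1$ as twice differentiable, but its proof takes $\psi$ smooth and uses local Lipschitz bounds on the forces. Second, the uniqueness class is written there as "$X(t)\in\mathcal X$". We read this in the usual way, locally uniformly in time, as the comparison argument that [BM] invokes for uniqueness requires. Section 6 discusses both points.

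### Previous work and what is new

The construction of infinite Newtonian dynamics goes back to Lanford [L]. Local energy methods were developed by Dobrushin and Fritz [DF, FD] and extended in [BPY, CMP]. For system (1), the only proof I know is that of [BM]. Later work on infinite Cucker–Smale systems, such as [HWZ], concerns different models.

The proof in [BM] has three stages.

1. It estimates a mollified energy in a window that shrinks at a rate set by the unknown maximal speed. This requires a supremum over all windows, two estimates imported from earlier papers, and a second Grönwall argument for the speed. The result is a speed bound $Ce^{Ct}\sqrt{\log(e+n)}$.
2. It proves convergence by iterating an integral inequality. The proof of uniqueness is omitted.
3. The bounds of the first stage deteriorate with $n$. A separate argument, which telescopes the local energies of successive approximations, is therefore needed to show $X(t)\in\mathcal X$.

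The new ingredient here is Lemma 1. It replaces the first stage by one scalar differential inequality, with no moving window, maximal speed or covering argument. The resulting bound is uniform in $n$, so the third stage reduces to Fatou's lemma. The bound (2) is also new. It gives $|v_i(t)|\le C(1+t)\sqrt{\ell(z_i(t))}$, which is linear rather than exponential in time.

The other tools are classical. Weighted energies for infinite systems appear, for example, in [LLL]. The alignment term in (6) is rearranged by the discrete Caccioppoli (or IMS) identity. The pair count (9) is the usual superstability argument [R]. Lemma 4 is a weighted-norm form of the iteration in the second stage. All of these are proved below.

## 2. Preliminaries

The letter $C$ denotes constants that depend only on the interactions. We call $i$ and $j$ *neighbours*, and write $i\sim j$, if $i\ne j$ and $|x_i-x_j|\le r$. Sums $\sum_{i\sim j}$ run over ordered pairs. We write $U_{ij}=U(x_i-x_j)$, and likewise $\nabla U_{ij}$ and $\psi_{ij}$.

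With $p=1+2/\min(b,\gamma)$ and some $c>0$, the potentials satisfy

$$
U(x)\ge c\quad\text{for }|x|\le c, \tag{3}
$$

$$
|x|\,|\nabla U(x)|\le C(1+U(x)), \tag{4}
$$

$$
|\nabla V(x)-\nabla V(y)|\le C\,(1+V(x)+V(y))^p\,|x-y|\qquad\text{for }V=U,\Theta. \tag{5}
$$

Bounds (3) and (4) are immediate from the form of $U$, as is (5) for $U$ when $a=0$. In the other cases let $(d(x),\beta)$ be $(|x|,b)$ for $U$ and $(L-|x^\perp|,\gamma)$ for $\Theta$. Then $d^{-\beta}\le C(1+V)$ and $|D^2V|\le Cd^{-\beta-2}$. To get (5), integrate along a path from $x$ to $y$ of length at most $C|x-y|$ on which $d\ge\min(d(x),d(y))$. For $\Theta$ take a segment. For $U$ take a radial segment and a circular arc.

Now consider a finite system. By (1),

$$
\dot\varepsilon_i=\sum_{j\ne i}\Big[\psi_{ij}(v_j-v_i)\cdot v_i-\tfrac12\nabla U_{ij}\cdot(v_i+v_j)\Big].
$$

Multiply by $\phi_i^2$, where the $\phi_i$ are arbitrary real numbers, sum over $i$, and symmetrize. Since $\psi_{ij}=\psi_{ji}$ and $\nabla U_{ij}=-\nabla U_{ji}$, we get

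$$
\begin{aligned}
\sum_i\phi_i^2\dot\varepsilon_i={}&\frac12\sum_{i\sim j}\psi_{ij}\Big[(\phi_i-\phi_j)^2\,v_i\cdot v_j-|\phi_iv_i-\phi_jv_j|^2\Big]\\
&-\frac14\sum_{i\sim j}(\phi_i^2-\phi_j^2)\,\nabla U_{ij}\cdot(v_i+v_j).
\end{aligned} \tag{6}
$$

Here we used that the square bracket equals $(v_j-v_i)\cdot(\phi_i^2v_i-\phi_j^2v_j)$.

Taking $\phi_i=1$ shows that the total energy does not increase. Hence speeds stay bounded and the particles stay away from the singularities of $\Theta$ and $U$. Each partial dynamics is therefore uniquely defined for all $t\ge0$.

## 3. The energy bound

For $\mu\in\mathbb R$ and $R\ge1$, define

$$
\phi_i=\big(R^2+(z_i-\mu)^2\big)^{-1/2},\qquad W=\sum_i\phi_i^2\,\varepsilon_i .
$$

The weight of a moving particle changes at a relative rate of order at most $\phi_i|v_i|$. This rate is controlled by $W$ itself, which is why the following estimate closes.

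**Lemma 1.** *Along any finite system, $\dot W\le K(W^{3/2}+W^2)$, where $K$ depends only on the interactions.*

*Proof.* The definition of $W$, and the fact that $1/\phi_i$ is a 1-Lipschitz function of $x_i$, give

$$
\phi_i|v_i|\le\sqrt{2W},\qquad |\dot\phi_i|\le\phi_i^2|v_i|,\qquad |\phi_i-\phi_j|\le|x_i-x_j|\,\phi_i\phi_j. \tag{7}
$$

The first two bounds yield $\sum_i2\phi_i\dot\phi_i\,\varepsilon_i\le CW^{3/2}$.

The rest of $\dot W$ is given by (6). Let $i\sim j$. Since $\phi_i\le1$, the third bound in (7) gives $\phi_i\le(1+r)\phi_j$, and symmetrically. Hence $(\phi_i+\phi_j)|v_i+v_j|\le C\sqrt W$. Using (7) and (4), we obtain

$$
(\phi_i-\phi_j)^2\,|v_i||v_j|\le2r^2W\,\phi_i\phi_j,
$$

$$
|\phi_i^2-\phi_j^2|\,|\nabla U_{ij}|\,|v_i+v_j|\le C\sqrt W\,\phi_i\phi_j(1+U_{ij}).
$$

Dropping the negative square in (6), we conclude that

$$
\dot W\le CW^{3/2}+C\big(\sqrt W+W\big)\sum_{i\sim j}\phi_i\phi_j(1+U_{ij}). \tag{8}
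$$

It remains to bound the last sum by $CW$. From $2\phi_i\phi_j\le\phi_i^2+\phi_j^2$ we have $\sum_{i\sim j}\phi_i\phi_jU_{ij}\le2W$.

For the other part, partition space into congruent cubes of diameter $c$. Let $m_i$ be the number of particles in the cube containing $x_i$. By (3), $\varepsilon_i\ge1+\frac c2(m_i-1)$, so $m_i\le C\varepsilon_i$. Also $\sum_{j:\,j\sim i}1/m_j\le C$, because each cube contributes at most $1$ and a ball of radius $r$ meets a bounded number of cubes. Since $2\phi_i\phi_j\le\phi_i^2m_i/m_j+\phi_j^2m_j/m_i$,

$$
\sum_{i\sim j}\phi_i\phi_j\le\sum_i\phi_i^2m_i\sum_{j:\,j\sim i}\frac1{m_j}\le CW. \tag{9}
$$

Inserting these bounds in (8) proves the lemma. ∎

**Corollary 2.** *If $X\in\mathcal X$ and $q=Q(X)$, then $Q(X^{(n)}(t))\le F(q,T)$ for all $n$ and all $0\le t\le T$.*

*Proof.* We may assume $I_n\neq\emptyset$. Put $R_T=16q(1+KT)^2$. First let $R>\max(\ell(\mu),R_T)$, and evaluate $W$ along $X^{(n)}$. Deleting particles increases no $\varepsilon_i$, so

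$$
W(0)\le\sum_{i\in\mathbb N}\frac{\varepsilon_i(X)}{\max(R,|z_i-\mu|)^2}=\int_R^\infty\frac{2\,Q(X;\mu,s)}{s^3}\,ds\le\frac{4q}R .
$$

Thus $W(0)^{-1/2}\ge2\sigma$, where $\sigma=\sqrt{R/(16q)}>1+KT$.

As long as $W\le1$, Lemma 1 gives $\frac d{dt}W^{-1/2}\ge-K$. For $t\le T$ this implies $W(t)^{-1/2}\ge2\sigma-KT>\sigma>1$. So $W$ cannot reach $1$ on $[0,T]$, and $W(t)\le16q/R$ there. Consequently

$$
Q(X^{(n)}(t);\mu,R)\le2R^2\,W(t)\le32\,qR .
$$

For arbitrary $R>\ell(\mu)\ge1$, apply this bound to the larger window of radius $(1+R_T)R$. The result is $Q(X^{(n)}(t))\le16q(1+R_T)=F(q,T)$. ∎

## 4. Comparing two solutions

Fix $X\in\mathcal X$ and $T,M>0$. Call a solution of (1) on $[0,T]$, with any label set $I\subseteq\mathbb N$, *admissible* if it starts from the restriction of $X$ to $I$ and satisfies $Q\le M$ throughout.

Let $\zeta_i$ be the initial axial coordinate of particle $i$, and put $\ell_i=\ell(\zeta_i)\geq 1$. The letter $A$ denotes constants that depend only on $M$, $T$ and the interactions. Note that $\varepsilon_i\ge\max(1,|v_i|)$.

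**Lemma 3.** *In an admissible solution, at every time $t\in[0,T]$,*

$$
\varepsilon_i+\sum_{j:\,j\sim i}\varepsilon_j\le A\ell_i,\qquad\text{and}\qquad |\zeta_j-\zeta_i|\le A\ell_i\ \text{ whenever }j\sim i. \tag{10}
$$

*Proof.* Take $\mu=z_i(t)$ and $R=\ell(\mu)+r$ in the definition of $Q$. This gives the first bound with $\ell(z_i(t))$ in place of $\ell_i$. In particular $|v_i|\le A(e+|z_i|)$, so $t\mapsto\ell(z_i(t))$ is $A$-Lipschitz. Hence $|\ell(z_i(t))-\ell_i|\le A$, and the first bound follows.

If $j\sim i$ at some time, then $\ell_j\le\ell_i+A$, because $\ell$ is 1-Lipschitz. Both particles therefore have speed at most $A\ell_i$ throughout $[0,T]$. This gives the second bound. ∎

**Lemma 4.** *Consider two admissible solutions $(x_i,v_i)$ and $(\tilde x_i,\tilde v_i)$ whose label sets contain $I_n$. Put $\delta_i=|x_i-\tilde x_i|+|v_i-\tilde v_i|$. For $i\in I_n$ and $t\in[0,T]$,*

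$$
\delta_i(t)\le e\Lambda\,\exp\Big(e\Lambda T-\frac{n-|\zeta_i|}{\Lambda}\Big),\qquad \Lambda=A_0\,\ell(n)^{p+1}, \tag{11}
$$

*where $A_0$ depends only on $M$, $T$ and the interactions.*

*Proof.* By (10), in both solutions each $i\in I_n$ has energy, speed and number of neighbours at most $A\ell(n)$. Choose $A_0$ large. Then $\delta_i\le\Lambda$ for $i\in I_n$, and every neighbour $j$ of such an $i$, in either solution, satisfies $|\zeta_j-\zeta_i|\le\Lambda$.

Suppose $|\zeta_i|\le n-\Lambda$, so that all these neighbours belong to $I_n$. By (5) and the Lipschitz continuity of $\psi$,

$$
|\nabla\Theta(x_i)-\nabla\Theta(\tilde x_i)|\le A\ell(n)^p\delta_i,\qquad |f_{ij}-\tilde f_{ij}|\le A\ell(n)^p(\delta_i+\delta_j).
$$

At each time at most $A\ell(n)$ labels $j$ contribute. Subtracting the two equations of motion therefore gives, for $A_0$ large,

$$
\delta_i(t)\le\Lambda\int_0^t\max_{j:\,|\zeta_j-\zeta_i|\le\Lambda}\delta_j(s)\,ds. \tag{12}
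$$

Set

$$
D(t)=\max_{i\in I_n}e^{(n-|\zeta_i|)/\Lambda}\,\delta_i(t).
$$

The terms with $|\zeta_i|>n-\Lambda$ are at most $e\Lambda$. By (12), the other terms are at most $e\Lambda\int_0^tD$. Hence $D(t)\le e\Lambda\big(1+\int_0^tD\big)$, and Grönwall's inequality gives (11). ∎

## 5. Proof of the theorem

For fixed $i$, the right side of (11) tends to $0$ as $n\to\infty$, because $\Lambda$ grows only like a power of $\log n$.

**Convergence.** Fix $T$ and take $M=F(Q(X),T)$. By Corollary 2, every $X^{(n)}$ is admissible. Apply Lemma 4 to $X^{(n)}$ and $X^{(m)}$ with $m\ge n$. It shows that each trajectory is uniformly Cauchy on $[0,T]$. Call the limit $X(t)$.

**The limit solves (1).** Fix $i$. By (10), particle $i$ interacts only with labels in a finite set that does not depend on $n$. The bound $\varepsilon_i\le A\ell_i$ keeps it uniformly away from the wall and, if $a>0$, from the other particles. So the force on $i$ and its energy converge uniformly to their values in $X(t)$. We can thus pass to the limit in the integral form of (1).

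**The limit stays in $\mathcal X$.** Let $R'>R>\ell(\mu)$ and $t\le T$. A particle with $|z_i(t)-\mu|\le R$ satisfies $|z_i^{(n)}(t)-\mu|\le R'$ for all large $n$. By Fatou's lemma,

$$
Q(X(t);\mu,R)\le\liminf_{n\to\infty}Q(X^{(n)}(t);\mu,R')\le2MR'.
$$

Letting $R'\downarrow R$ gives $Q(X(t))\le M$. Since $T$ is arbitrary, this proves (2).

**Uniqueness.** Let $Y$ be a solution in $\mathcal X$ on $[0,T]$ with $Y(0)=X$. Increase $M$ so that $Y$ is admissible too. Apply Lemma 4 to $Y$ and $X^{(n)}$, and let $n\to\infty$. This gives $Y(t)=X(t)$ on $[0,T]$. ∎

## 6. Remarks on the two conventions

Neither remark is used in the proof above.

**Continuity of $\psi$ alone would not suffice.** Take $a=0$, $h>1$, and $U(y)=1+|y|^2/4$ for $|y|\le2$. While $|y|<2$, two particles at $\pm y/2$ obey

$$
\ddot y=-2\psi(|y|)\dot y-y .
$$

Let $y(0)$ and $\dot y(0)$ be orthonormal. If $\psi(1)=0$, uniform circular motion is a solution.

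The solution of $\ddot w=-2t\dot w-w$ with the same data is analytic and satisfies $|w|^2=1-t^4/3+O(t^5)$. So $|w|$ is strictly decreasing on some interval $[0,\tau]$. The rule $\psi(|w(t)|)=t$ for $t\in[0,\tau]$ therefore extends to a continuous, nonnegative, compactly supported rate with $\psi(1)=0$. For this rate $w$ is a second solution, so even the partial dynamics is not uniquely defined.

**Local boundedness of $Q$ follows from a much weaker condition.** Let $Y$ solve (1), with $g(t)=Q(Y(t))$ finite for each $t\ge0$. Assume only that $\liminf_{s\downarrow t}g(s)<\infty$ for each $t$. Then $g$ is locally bounded, so $Y$ is the solution constructed above. We make no claim without this assumption.

To prove this, note that if $g$ is bounded on $[s,t]$, uniqueness and (2) give

$$
g(t)\le F(g(s),t-s). \tag{13}
$$

The same holds if $g$ is only locally bounded on $(s,t]$. Indeed, applying (13) from times $s_k\downarrow s$ with $g(s_k)$ bounded shows that $g$ is bounded on $[s,t]$.

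Let $B$ be the closed set of times near which $g$ is unbounded, and suppose $B\ne\emptyset$. By Fatou's lemma, $g$ is lower semicontinuous. Baire's theorem then gives an interval $J=[t_0,t_1]$, a neighbourhood in $[0,\infty)$ of a point of $B$, such that $g$ is bounded on $B'=(B\cap J)\cup\{t_0\}$. For $t\in J$, apply (13) with $s=\max(B'\cap[t_0,t])$. This shows that $g$ is bounded on $J$, a contradiction.
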